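\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\newtheorem*{infA}{\ref{thm:dichotomy}~Theorem (informal)}
\newtheorem*{infB}{\ref{thm:ssyt}~Theorem (informal)}
\newtheorem*{infC}{\ref{thm:null}~Theorem (informal)}
\newtheorem*{infD}{\ref{cor:range}~Corollary (informal)}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Sym}{\textup{Sym}}
\newcommand{\WRbar}{\underline{\mathsf{WR}}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\sharpP}{\#\mathsf{P}}
\newcommand{\CeqP}{\mathsf{C_{=}P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\CN}{\mathcal{N}}
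\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\diag}{diag}

\title{A dichotomy for the evaluation of highest weight vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Geometric complexity theory separates orbit closures of forms by means of highest weight vectors (HWVs), which are specified by Young tableaux. Bl\"aser, D\"orfler and Ikenmeyer proved that evaluating them is NP-hard at specially chosen forms. For semistandard tableaux their proof needs five rows, Waring rank five, and a degree divisible by 16.
We determine the complexity on the orbit of every form. If the border Waring rank is at most two, evaluation takes polynomial time. Otherwise, at a generic point of the orbit, evaluation is $\sharpP$-hard and deciding vanishing is $\CeqP$-complete.
For every form with at least three essential variables, in every degree $d\geq 2$, this hardness already holds for semistandard tableaux with three rows. It does not extend to all binary forms of border Waring rank at least three, because semistandard tableaux are easy on the null cone.
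\end{abstract}

{\footnotesize\noindent Keywords: geometric complexity theory, highest weight vector, semistandard tableau, border Waring rank, counting complexity, dichotomy\par}

\section{Introduction}
Geometric complexity theory (GCT) \cite{MS01} reduces lower bounds in algebraic complexity to statements of the form $q\notin\overline{\GL_m p}$, where $p$ and $q$ are forms of degree $d$ in $m$ variables. Every true statement of this kind is witnessed by a \emph{highest weight vector} (HWV) that vanishes on the orbit of $p$ and not at a generic point of the orbit of $q$. A Young tableau $T$ describes an HWV $f_T$ succinctly, and the HWVs of semistandard tableaux span all others. The search for witnesses, and the computation of multiplicities in coordinate rings, therefore lead to one basic task: evaluate $f_T$, usually for semistandard $T$, at a generic point of a given orbit.

Bl\"aser, D\"orfler and Ikenmeyer \cite{BDI21} began the study of the complexity of this task. They gave an algorithm for tableaux of small treewidth and three hardness results \cite[Thms.~8.1, 8.2, 8.9]{BDI21}. For two-row tableaux and points of Waring rank 3, deciding nonvanishing is $\NP$-hard if $d\geq 8$, and evaluation is $\sharpP$-hard if $d\geq18$. For semistandard tableaux with five rows and a point of Waring rank 5, deciding nonvanishing is $\NP$-hard if $16$ divides $d$.

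In these results the point is designed so that $f_T$ counts graph colorings. In GCT the orbit is prescribed and the point is random. Moreover, computations are mostly carried out in small degrees, which these results do not reach. This leaves the question on which orbits, and in which degrees, evaluation is hard.

\section{Our contributions}
We answer this question for all forms. The form is fixed and has algebraic coefficients, and the input is the tableau.

\begin{infA}[Dichotomy]
If $p$ has border Waring rank at most 2, then $f_T$ can be evaluated in polynomial time on the orbit of $p$. Otherwise, at a generic point of the orbit, evaluating $f_T$ is $\sharpP$-hard and deciding whether the value is zero is $\CeqP$-complete. Two rows suffice for $d\geq4$, and three rows suffice for $d\in\{2,3\}$.
\end{infA}

The main work goes into semistandard tableaux.

\begin{infB}[Semistandard tableaux]
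Let $d\geq2$. If $p$ cannot be written in fewer than three variables, then the same hardness holds for semistandard tableaux with three rows.
\end{infB}

This covers determinants and permanents of size at least 2, padded permanents, and sums of powers or products of at least three independent linear forms. Both theorems also show that it is $\CeqP$-complete to decide whether $f_T$ is an equation for $\overline{\GL_m p}$. Since $\mathsf{coNP}\subseteq\CeqP$, nonvanishing is $\NP$-hard. In addition it is not in $\NP$ unless the polynomial hierarchy collapses, see \cite[Sec.~3.1]{IPP22}.

One might expect the threshold of the dichotomy to be the same for semistandard tableaux. We show that it is not, unless $\sharpP$ can be computed in polynomial time. The form $x^{d-2}y^2$ with $d\geq5$ has border Waring rank 3, and the next result applies to it.

\begin{infC}[Binary nullforms]
If $p$ is a binary form with a root of multiplicity greater than $d/2$, then HWVs of semistandard tableaux can be evaluated in polynomial time on the orbit of $p$.
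\end{infC}

A further reduction for binary forms completes the range of parameters.

\begin{infD}[All degrees and numbers of variables]
Let $d,m\geq2$. If $m=2$ and $d\leq3$, evaluation takes polynomial time at every point. In all other cases, evaluating HWVs of semistandard tableaux is $\sharpP$-hard at a point of Waring rank 3.
\end{infD}

For semistandard tableaux we do not classify the remaining binary forms, see Question~\ref{q:binary}. Our reductions run in polynomial time for fixed $d$, and we do not pursue the exponential lower bounds that are also discussed in \cite{BDI21}.

\section{Related work}
The closest work is \cite{BDI21}. We use its treewidth algorithm and its planarity result in Section~\ref{sec:binary}. Its reductions repeat columns to make all summands nonnegative, an idea from \cite{BCI11}. Our reductions for the vanishing problem use exact identities between contractions instead. These identities hold at all points of a dense open set, which is why we can treat every orbit. Whether semistandardness can speed up computations is also asked in \cite{BHIM21}.

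The value $f_T(p)$ is a tensor network, or Holant value. Holant dichotomies are known for symmetric Boolean signatures \cite{CGW16}, and recent preprints treat all Boolean signatures \cite{LMW26} and all finite domains \cite{Zho26}. They concern exact evaluation on unrestricted graphs under Turing reductions, so they are related to the $\sharpP$-hardness part of Theorem~\ref{thm:dichotomy}. They do not give the criterion in terms of border Waring rank, and they treat neither vanishing nor semistandardness. Ikenmeyer, Pak and Panova \cite{IPP22} used $\CeqP$-completeness for a related vanishing problem, that of symmetric group characters.

We use several known ideas. Calculating with contractions of the alternating tensor goes back to Penrose \cite{Pen71}. The expression of the catalecticant in Section~\ref{sec:tworows} belongs to the classical symbolic method \cite{GY03}. Routing edges through logarithmically many levels is familiar from queue layouts of subdivisions \cite{DW05}. Theorem~\ref{thm:rankthree} uses the standard interpolation method of counting complexity.

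\section{Highest weight vectors and border Waring rank two}
Fix $d,m\geq2$, and let $V=\IC^m$ have the basis $e_1,\ldots,e_m$. We regard $p\in\Sym^dV$ both as a symmetric tensor and as a polynomial function on $V^*$. For $\xi\in V^*$ let $p[\xi]\in\Sym^2V$ be the contraction of $p$ with $\xi^{\otimes(d-2)}$. Up to a constant, this is the Hessian matrix of $p$ at $\xi$. The number of \emph{essential variables} of $p$ is the dimension of the span of its first partial derivatives. It is the least number of linear forms in which $p$ can be written. The \emph{Waring rank} is the least number of $d$-th powers of linear forms that sum to $p$. The \emph{border Waring rank} $\WRbar(p)$ is the least $r$ such that $p$ is a limit of forms of Waring rank at most $r$.

A \emph{tableau} is a filling of a Young diagram with at most $m$ rows in which each of $1,\ldots,n$ occurs $d$ times. It is \emph{semistandard} if rows increase weakly and columns increase strictly. Let $\det_k(v_1,\ldots,v_k)$ be the determinant of the first $k$ coordinates of $v_1,\ldots,v_k\in V$. To obtain $f_T(p)$, take one copy of $p$ for each number of $T$, assign its $d$ tensor positions to the boxes containing that number, and contract each column of length $k$ with $\det_k$. This is the definition in \cite[Sec.~5]{BDI21}. If $T$ has $r$ rows, then $f_T(p)$ depends only on the \emph{truncation} of $p$, its image in $\Sym^d\IC^r$. The graph $G_T$ joins two numbers if they share a column.

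The following description is due to Sylvester.

\begin{lemma}\label{lem:sylvester}
The following are equivalent:
\begin{enumerate}
\item $\WRbar(p)\leq2$.
\item $p$ has at most two essential variables, and its second partial derivatives span a space of dimension at most two.
\item $p=\ell_1^d+\ell_2^d$ or $p=\ell_1^{d-1}\ell_2$ for some $\ell_1,\ell_2\in V$.
\end{enumerate}
In particular, for $d\leq3$ we have $\WRbar(p)\leq2$ iff $p$ has at most two essential variables.
\end{lemma}
\begin{proof}
Condition 2 is closed and holds for sums of two powers, so 1 implies 2. Under condition 2, $p$ is a binary form annihilated by a nonzero second order operator. In suitable coordinates the operator is $\partial_x\partial_y$ or $\partial_y^2$, which gives 3. Finally
\begin{equation}\label{eq:limit}
(\ell_1+\varepsilon\ell_2)^d-\ell_1^d=d\varepsilon\,\ell_1^{d-1}\ell_2+O(\varepsilon^2)
\end{equation}
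shows that 3 implies 1.
\end{proof}

From now on $p$ is fixed and has algebraic coefficients.

\begin{lemma}\label{lem:easy}
If $\WRbar(p)\leq2$, then all coefficients of the polynomial $g\mapsto f_T(gp)$ can be computed from $T$ in polynomial time.
\end{lemma}
\begin{proof}
Let $p=c_1\ell_1^d+c_2\ell_2^d$. Then $f_T(gp)$ is a sum over the ways to assign $g\ell_1$ or $g\ell_2$ to each number. A summand vanishes unless the assignment is a proper 2-coloring of $G_T$. The sum is a product over the components of $G_T$, and each component has at most two proper 2-colorings. We compute it with polynomials in the constantly many entries of $g$. For $p=\ell_1^{d-1}\ell_2$ we do the same for the left-hand side of \eqref{eq:limit}, with $\varepsilon$ as a further variable, and divide the coefficient of $\varepsilon^n$ by $d^n$.
\end{proof}

For a Boolean circuit $C$ let $\gap(C)$ be the number of accepted inputs minus the number of rejected inputs. Computing $\gap(C)$ is $\sharpP$-hard, and deciding $\gap(C)=0$ is $\CeqP$-complete \cite{FFK94}. Completeness always refers to many-one reductions, and $\sharpP$-hardness to Turing reductions.

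\begin{definition}\label{def:hard}
A class of tableaux is \emph{hard on the orbit of $p$} if the following hold for inputs $T$ from the class.
\begin{enumerate}
\item There is a nonempty Zariski open subset of $\GL_mp$ such that, for each of its points $q$ with algebraic coefficients, computing $f_T(q)$ is $\sharpP$-hard and deciding $f_T(q)=0$ is $\CeqP$-complete.
\item Deciding whether $f_T$ vanishes on all of $\GL_mp$ is $\CeqP$-complete.
\end{enumerate}
\end{definition}

Special points have to be excluded in the first item. For example, all $f_T$ vanish at forms that do not involve $e_1$.

When we work at a point $q$, we write $\doteq$ for equality up to a product of powers of finitely many nonzero constants that depend only on $q$. The constants are algebraic if $q$ is, and the exponents are polynomially bounded and are recorded during the construction.

\begin{lemma}\label{lem:principle}
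Let $\Omega\subseteq\Sym^dV$ be Zariski open. Suppose a polynomial time algorithm maps each circuit $C$ to a tableau $T$ in a given class such that $f_T(q)\doteq\gap(C)$ for all $q\in\Omega$. Then the class is hard on every orbit that meets $\Omega$.
\end{lemma}
\begin{proof}
At a fixed algebraic $q\in\Omega$ the factor in $\doteq$ is nonzero and computable in polynomial time. If $\gap(C)=0$, then $f_T$ vanishes on the dense set $\Omega$, hence everywhere. If $\gap(C)\neq0$, it has no zero in $\Omega$. This gives all hardness claims.

For membership, clear the denominators of $q$. Then $f_T(q)$ is an exponential sum of products of algebraic integers from a fixed finite set, so its coordinates in an integral basis are $\GapP$ functions of $T$. The same holds for the polynomially many coefficients of $g\mapsto f_T(gp)$. The sum of the squares of these coordinates is in $\GapP$ \cite{FFK94}, and it is zero iff they all are.
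\end{proof}

\section{Networks for Boolean circuits}
We first express $\gap(C)$ with two tensors on $\IC^2$:
\[
R=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad K_{ijkl}=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk}.
\]
A \emph{network} $\CN$ is a multigraph in which each vertex carries $R$ or $K$, with its positions assigned to the incident half-edges. Its value $Z(\CN)$ is the sum, over all labelings of the edges by $\{1,2\}$, of the product of the selected tensor entries.

\begin{lemma}\label{lem:network}
From $C$ we can compute in polynomial time a network $\CN$ with an even number of $R$-vertices such that $Z(\CN)=\pm2^k\gap(C)$, with known sign and known $k$.
\end{lemma}
\begin{proof}
We read $R$ as an operator on one strand and $K$ as the operator $1+\text{swap}$ on two strands. The vectors $v_\sigma=(1,\sigma\mathrm i)/\sqrt2$, $\sigma=\pm1$, satisfy $Rv_\sigma=\sigma\mathrm i\,v_\sigma$. In this basis a directed strand carries a sign. Reversing the direction negates the sign, since $\delta=v_+\otimes v_-+v_-\otimes v_+$. The operator
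\[
G=(R\otimes1)\,K\,(R\otimes1)\,K
\]
multiplies $v_\sigma\otimes v_\sigma$ by $-4$ and annihilates $v_\sigma\otimes v_{-\sigma}$. Passing two strands through $G$ thus \emph{ties} them: it forces their signs to agree.

Write $C$ with conjunctions of literals. Replace each gate $z=x\wedge y$ by the constraints that exactly one literal is true in each of
\[
(z,\bar x,a),\qquad(z,\bar y,b),\qquad(a,b,c),
\]
where $a,b,c$ are new variables. For each value of $x,y$ there is exactly one solution, and it has $z=x\wedge y$. So the solutions of all constraints correspond to the inputs of $C$.

Take a closed directed strand for each variable and one closed reference strand. These will pass only through operators that are diagonal in our basis, so each has a single sign. A variable is true if its sign is that of the reference. We tie a strand to a negated variable by running the strand of the variable through $G$ backwards.

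For a constraint on literals $(x,y,z)$, take two new strands, pass them through $K$ twice, and close them up. Tie the two segments after the first $K$ to the reference and to $x$. Tie the two segments after the second $K$ to $\bar y$ and $\bar z$. Apart from $(-4)^4$, this contributes the square of a matrix entry of $1+\text{swap}$. That square is $4$ if only $x$ is true, $1$ if only $y$ or only $z$ is true, and $0$ otherwise. Using this gadget for all three cyclic shifts of $(x,y,z)$ gives every valid assignment the same weight.

Finally insert one $R$ into the reference strand and one into the strand of the output variable. They contribute $-1$ if this variable is true and $1$ otherwise. The sign of the reference gives a factor 2, as does each closed strand without vertices, which we delete.
\end{proof}

In semistandard tableaux we will move strands in pairs, so we need a version for matrices. Put $\langle X,Y\rangle=\sum X_{ij}Y_{ij}$, and use this form to identify tensors with multilinear forms. A \emph{matrix network} is a contraction over the space of $2\times2$ matrices. Each vertex carries one of the forms
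\[
\tau(X,Y,Z)=\tr(XYZ),\qquad\rho(X,Y)=\langle RXR^t,Y\rangle.
\]
Each edge is either \emph{plain} and contracts its ends with $\langle X,Y\rangle$, or \emph{square} and contracts them with $\tr X\tr Y+\langle X,Y\rangle$. Loops are allowed.

\begin{lemma}\label{lem:matrix}
A network with an even number of $R$-vertices can be converted in polynomial time into a matrix network with the same value.
\end{lemma}
\begin{proof}
Group the positions of each $K_{ijkl}$ into the pairs $(i,j)$ and $(l,k)$. This turns $K$ into the form of a square edge. Combine the $R$-vertices two at a time, and group the positions of $R_{ij}R_{i'j'}$ into $(j,j')$ and $(i,i')$. This gives $\rho$. The edges of the network and the pairs form disjoint cycles. Summing the indices along a cycle gives the trace of a product of matrices, one for each pair, some of them transposed.

It remains to build such traces from $\tau$ and plain edges. Joining two positions of $\tau$ gives $\tr Z$. Attaching this to another $\tau$ gives $\tr(XY)=\langle X^t,Y\rangle$, which is transposition. Attaching a transposition to the last position of $\tau$ gives $\langle XY,Z\rangle$, which is multiplication.
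\end{proof}

\section{Hardness for semistandard tableaux}\label{sec:ssyt}
In a semistandard tableau all columns of length one are at the right end. Unused boxes of a number therefore cannot simply be discarded. They have to be completed to long columns by new numbers, which have unused boxes of their own. We let this recursion run for logarithmically many rounds and arrange that its effect is known exactly.

We start with the open set on which this works. Let $q\in\Sym^d\IC^3$, and let $a_j$ be the entry of the tensor $q$ that has $j$ indices equal to 2 and the others equal to 1. Define
\[
h=a_0a_2-a_1^2,\qquad u=a_1e_1^*-a_0e_2^*,\qquad Q=q[u].
\]
We view $Q$ as a bilinear form on the dual space. Let $u^\perp=\{\xi\mid Q(u,\xi)=0\}$, and let $t=Q^{-1}e_3$ if $Q$ is nondegenerate. Let $\Omega_3\subseteq\Sym^dV$ be the Zariski open set of forms whose truncation $q$ satisfies
\begin{enumerate}
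\item[(i)] $a_0h\neq0$,
\item[(ii)] $q(u)\neq0$ and $Q$ is nondegenerate,
\item[(iii)] $q(t)\neq0$ and $q[t]$ is nondegenerate on $u^\perp$.
\end{enumerate}

\begin{lemma}\label{lem:generic}
If $p$ has at least three essential variables, then its orbit contains a point whose truncation to three variables has three essential variables. Moreover, the orbit meets $\Omega_3$.
\end{lemma}
\begin{proof}
The $3\times3$ minors of the coefficient matrix of the first partial derivatives span a $\GL_m$-module of cubic polynomials on $\Sym^dV$. It does not vanish at $p$, so one of its HWVs is nonzero at some $gp$. An HWV of degree three is a combination of $f_T$ with $n=3$, and these have at most three rows. It is therefore nonzero at the truncation of $gp$ as well. This proves the first claim, and we may assume $m=3$.

By the theorem of Gordan and Noether \cite{GN76}, a ternary form with three essential variables has nonzero Hessian determinant. A binary form has nonzero Hessian determinant unless it is a power of a linear form, and the restriction of $p$ to a generic line is not such a power.

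Moving in the orbit amounts to changing the basis. The three conditions depend only on the flag in $\mathbb P(V^*)$ that consists of the point $e=e_1^*$ and the line $L=\langle e_1^*,e_2^*\rangle$. Indeed, $u$ is the intersection of $L$ with the polar line of $e$ for the curve $p=0$, the line $u^\perp$ is the polar line of $u$, and $t$ is the pole of $L$ for the conic $Q$.

Condition (i) says that $p|_L$ and its Hessian determinant are nonzero at $e$, so it holds generically. On a generic line $L$ the map $e\mapsto u$ is the gradient map of $p|_L$ followed by an isomorphism, so it is nonconstant. Thus $(e,L)\mapsto(u,L)$ is a dominant self-map of the flag variety, and it suffices to check (ii) and (iii) for generic $(u,L)$.

Condition (ii) holds since the Hessian determinant of $p$ is nonzero. For the same reason $u\mapsto u^\perp$ is dominant, so $p|_{u^\perp}$ has nonzero Hessian determinant for generic $u$. As $L$ runs through the lines containing $u$, the point $t$ runs through $u^\perp$. Hence (iii) holds for generic $L$.
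\end{proof}

\begin{theorem}\label{thm:ssyt}
Let $d\geq2$, and let $p\in\Sym^dV$ have at least three essential variables. Then semistandard tableaux with three rows are hard on the orbit of $p$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:principle}, \ref{lem:network}, \ref{lem:matrix} and \ref{lem:generic}, it suffices to convert a matrix network in polynomial time into a semistandard three-row tableau $T$ such that $f_T(q)$ is, up to $\doteq$, the value of the network for all $q\in\Omega_3$. We may assume $m=3$. The tableau will not depend on $q$.

\medskip\noindent\emph{Double columns.}
By (ii) there is a $Q$-orthonormal basis of $V^*$ that starts with a multiple of $u$. We use it and its dual basis as coordinates. Then $Q=I$, the form $\det_3$ is a constant multiple of the alternating tensor $\varepsilon_{ijk}$, and both $u^\perp$ and $\ker u$ correspond to the last two coordinates. Put
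\[
U=\diag(1,0,0)\doteq u\otimes u,\qquad\Delta=\diag(0,1,1).
\]
We write $\bar X$ for the lower right $2\times2$ block of a $3\times3$ matrix $X$, and we extend $2\times2$ matrices by zeros.

Two adjacent columns of length three consist of three horizontal pairs of boxes. If these pairs carry matrices $X,Y,Z$, then the two columns give the symmetric trilinear form $\langle X,Y\times Z\rangle$, where
\[
(Y\times Z)_{ii'}=\sum\varepsilon_{ijk}\,\varepsilon_{i'j'k'}\,Y_{jj'}Z_{kk'}.
\]
Expanding the definition gives
\begin{equation}\label{eq:cross}
U\times X=R\bar XR^t,\qquad\bar X\times\bar Y=\rho(\bar X,\bar Y)\,U,\qquad I\times X=(\tr X)I-X^t.
\end{equation}
In particular $\Delta\times\Delta=2U$, $\;U\times\Delta=I\times U=\Delta$, and $I\times I=2I$.

\medskip\noindent\emph{Rounds and marks.}
We build $T$ in rounds and specify only the relative order of its numbers. Boxes in columns of length one are called \emph{open}. A round introduces new numbers, larger than all earlier ones, and writes them into rows 2 and 3 beneath all open boxes. It then appends their remaining boxes to row 1 in increasing order. Semistandardness is preserved if the new part of rows 2 and 3 is semistandard.

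The open boxes are always grouped into pairs of neighbors. A pair is either \emph{working} or has a \emph{mark}, which is a matrix. A mark $B$ is a promise that the later rounds contract this pair with $B$, up to $\doteq$, independently of everything else.

Each number has two \emph{active} boxes and $d-2$ \emph{spare} boxes. The spare boxes lie in row 1, all on one side of any active boxes that the number has in that row. If $d$ is odd, each number gets a \emph{companion}: an extra number with $d$ spare boxes, placed next to it on that side. The spare boxes can then be grouped into pairs, and we mark these by $U$. If the promises are kept, a number acts on its two active boxes as $Q=I$, and a companion contributes the constant $q(u)\neq0$.

If both active boxes of a number are in row 1, they form a pair. Otherwise an active box in row 1 is part of a \emph{link} $[i,i+1]$, which is the pair formed by the last open box of $i$ and the first open box of $i+1$. Companions are not counted in this notation, and they never lie between linked numbers.

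\medskip\noindent\emph{Gadgets.}
The following arrays show rows 2 and 3 beneath one, two or three open pairs.
\[
\begin{array}{lll}
\text{fork}&\begin{array}{cc}1&2\\3&4\end{array}&\text{links }[1,2],\,[3,4]\\[3ex]
\text{half fork}&\begin{array}{cc}1&1\\2&3\end{array}&\text{link }[2,3]\\[3ex]
\text{plain edge}&\begin{array}{cc|cc}1&2&3&4\\3&4&5&6\end{array}&\text{links }[1,2],\,[5,6]\text{, both marked }U\\[3ex]
\text{square edge}&\begin{array}{cc|cc}1&1&2&3\\2&3&4&4\end{array}&\text{no links}\\[3ex]
\text{triangle}&\begin{array}{cc|cccc}1&1&3&4&5&6\\2&7&8&8&9&9\end{array}&\text{links }[2,3],\,[4,5],\,[6,7]
\end{array}
\]
Gadgets that stand side by side use successive ranges of numbers. At a bar, other open pairs may lie between the pairs of the gadget, provided they receive forks or half forks. In each of the two rows, their numbers are inserted into the order directly after the number to the left of the bar, from left to right. Both rows increase strictly across every bar, and no insertion separates linked numbers. So the result is semistandard and all links remain pairs of neighbors.

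A fork with links marked $B$ and $B'$ contracts the pair above it with $B\times B'$. In Steps 1--3 every pair marked $U$ receives a fork with marks $\Delta,\Delta$, and every pair marked $\Delta$ receives a fork with marks $U,\Delta$. By \eqref{eq:cross} these promises are kept if the new ones are.

\medskip\noindent\emph{Step 1: vertices.}
We start with a single row. It has one number for each $\rho$-vertex and three consecutive numbers for each $\tau$-vertex, all with both active boxes in row 1. The active pairs carry $I$. For a $\tau$-vertex we put the spare boxes of the second number on the left and those of the third on the right, so that these two active pairs are adjacent.

Beneath the active pair of a $\rho$-vertex we write a fork with two working links. On these links we obtain the form $\langle I,X\times Y\rangle$, which restricts to $\rho$ on $2\times2$ blocks. Beneath the three active pairs of a $\tau$-vertex we write a triangle with three working links. Since $I\times I=2I$, its three double columns identify the indices of 2 and 7, of 3 and 4, and of 5 and 6. So we obtain $8\tr(XYZ)$.

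There is now one working pair for each end of an edge of the matrix network. Let $N$ be their number.

\medskip\noindent\emph{Step 2: sorting.}
In a sorting round every open pair receives a fork, and we choose all new numbers of row 2 smaller than all new numbers of row 3. Beneath a working pair, one link is working and the other is marked $U$. By \eqref{eq:cross} this transports the content $X$ of the pair to the working link as $R\bar XR^t$.

For each working pair we may choose the row of its working link. The pairs sent to row 2 then come first, those sent to row 3 come second, and the order within each group is unchanged. This is one pass of radix sort. So $O(\log N)$ rounds put the working pairs into an order in which the two ends of each edge are consecutive. We use a positive even number of rounds. As $R^2=-1$, their total effect on each working pair is $X\mapsto\bar X$.

\medskip\noindent\emph{Step 3: edges.}
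Beneath the two ends of each edge we write the plain or the square gadget. For contents $X=\bar X$ and $Y=\bar Y$, these give by \eqref{eq:cross}
\[
\langle U\times X,U\times Y\rangle=\langle X,Y\rangle,\qquad
\langle I\times X,I\times Y\rangle=\tr X\tr Y+\langle X,Y\rangle.
\]
No working pairs remain. If all promises are kept, then $f_T(q)$ is the value of the matrix network, up to $\doteq$.

\medskip\noindent\emph{Step 4: removing the marks $\Delta$.}
All open pairs are now marked $U$ or $\Delta$. Suppose $k$ are marked $U$. We insert $k$ \emph{helper} numbers directly before the numbers of Step 3, and $k$ directly after them. Helpers occur only in row 1, so the tableau stays semistandard. They have an active pair, spare boxes and companions as usual, but their spare pairs are marked $t\otimes t$. The active pair of a helper thus carries $A=q[t]$, and its companion contributes $q(t)$. By (iii), $q(t)\neq0$ and $\det\bar A\neq0$.

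Let $P_1,\ldots,P_{3k}$ be, from left to right, the active pairs of the first helpers, the $k$ pairs marked $U$, and the active pairs of the last helpers. Beneath $P_j$ we write
\[
\begin{array}{cc}2j-1&2j\\2(j+k)-1&2(j+k).\end{array}
\]
For $j\leq k$ and for $3k<j\leq4k$, the numbers $2j-1$ and $2j$ have been used once. They form a link, which we mark $U$. The other numbers have been used twice. We may put a bar between any $P_j$ and $P_{j+1}$.

For $1\leq j\leq k$, the columns beneath $P_j$ and $P_{2k+j}$ each pass the matrix $U\times A$ to the columns beneath $P_{k+j}$. Therefore $P_{k+j}$ is contracted with
\[
(U\times A)\times(U\times A)=2\det(\bar A)\,U,
\]
as promised. In the same round, each pair marked $\Delta$ receives a half fork with mark $U$, which gives $I\times U=\Delta$. Each pair marked $t\otimes t$ receives a fork with marks $U$ and $W$. Here $W$ is the symmetric bilinear form on $V$ given in the original coordinates by
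\[
W(v,v)=a_2v_1^2-2a_1v_1v_2+a_0v_2^2.
\]

We check that $U\times W\doteq t\otimes t$. The block $\bar W$ is the restriction of $W$ to $\ker u$. This plane contains $e_3$, and $W(e_3,\cdot)=0$. It also contains $v=a_0e_1+a_1e_2$, and $W(v,v)=a_0h\neq0$ by (i). Hence $\bar W=ss^t$ for a nonzero $s\in\IC^2$ that is orthogonal to the coordinate vector of $e_3$. That coordinate vector is then proportional to $Rs$. Since $Q=I$, it is also the coordinate vector of $t$. So $U\times W=(Rs)(Rs)^t\doteq t\otimes t$.

\medskip\noindent\emph{Step 5: columns of length two.}
All open pairs are now marked $U$ or $W$. We write increasing new numbers into row 2 only: two different numbers beneath a pair marked $U$, and one number twice beneath a pair marked $W$. All other boxes of these numbers stay in columns of length one, where they are contracted with $e_1^*$.

A number that occurs once in row 2 carries a vector with first coordinates $a_0,a_1$. So the box above it is contracted with $v\mapsto a_1v_1-a_0v_2$, which is $u$. A number that occurs twice carries $q[e_1^*]$, so the pair above it is contracted with $W$. These promises are therefore kept. Different marked pairs are completed by disjoint sets of later numbers and helpers, so by downward induction on the rounds all promises are kept.

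Each round multiplies the number of open boxes by at most a constant depending on $d$, and there are $O(\log N)$ rounds. Hence $T$ has polynomial size and is constructed in polynomial time.
\end{proof}

\section{Two rows and the dichotomy}\label{sec:tworows}
Let $d\geq4$. With $a_j$ and $h$ as in Section~\ref{sec:ssyt}, put
\[
J=\det(a_{i+j})_{0\leq i,j\leq2},\qquad\Omega_2=\{q\in\Sym^dV\mid hJ\neq0\}.
\]

\begin{lemma}\label{lem:generictwo}
If $d\geq4$ and $\WRbar(p)\geq3$, then the orbit of $p$ meets $\Omega_2$.
\end{lemma}
\begin{proof}
First let $p$ be binary. It is not a power, so $h\neq0$ for a generic choice of the point $e_1^*$. We have $J=0$ iff some nontrivial linear combination of the three second partial derivatives vanishes to order at least three at $e_1^*$. These derivatives are linearly independent by Lemma~\ref{lem:sylvester}. So their Wronskian is nonzero, and $J\neq0$ generically.

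If $p$ has at least three essential variables, we may assume by Lemma~\ref{lem:generic} that it is ternary with three essential variables. It suffices to find a line on which $p$ has border Waring rank at least three. Suppose there is none. By Lemma~\ref{lem:sylvester}, on each line not contained in the curve $p=0$, all roots have multiplicity $1$, $d-1$ or $d$. In particular none has multiplicity 2.

A multiple component of the curve would have multiplicity at least $d-1$, which forces $p=\ell_1^{d-1}\ell_2$. So the curve is reduced. A generic tangent line of a nonlinear component would give a root of multiplicity 2. So the curve consists of $d$ distinct lines, and each intersection point lies on at least $d-1$ of them. The lines are not all concurrent. Hence exactly $d-1$ of them are, and the last line meets each of these in a point of multiplicity 2. This is a contradiction.
\end{proof}

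\begin{lemma}\label{lem:tworows}
Let $d\geq4$. From a network $\CN$ we can compute in polynomial time a two-row tableau $T$ with $f_T(q)\doteq Z(\CN)$ for all $q\in\Omega_2$.
\end{lemma}
\begin{proof}
We may assume $m=2$. As $T$ need not be semistandard, we can put any box into a column of length one. A number with $d-2$ such boxes acts as $Q=q[e_1^*]$, which has determinant $h\neq0$. A number with $d-4$ such boxes acts as the quartic $F$ with entries $a_0,\ldots,a_4$.

Write $F$ as a sum of fourth powers of vectors, and put $[vw]=\det_2(v,w)$. Join three copies of $F$ by four columns so as to obtain the tensor
\[
\Theta=\sum_{v,w,z}[vw][vz][wz]^2\;v\otimes v\otimes w\otimes z,
\]
where $v,w,z$ range over those vectors. The product $\Pi=[vw][vz][wz]$ is alternating in $v,w,z$. So in this sum we may replace the remaining factor $[wz]\,v\otimes v\otimes w\otimes z$ by its antisymmetrization. The antisymmetrization is divisible by $\Pi$. Like $\Pi$, it is quadratic in each vector, so it equals $\Pi\,\Theta_0$ for a constant tensor $\Theta_0$.

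The tensor $\Theta_0$ is $\mathsf{SL}_2$-invariant and symmetric in its first two positions. It is therefore a multiple of $R_{ik}R_{jl}+R_{il}R_{jk}$. It is not zero: for $v=(1,\alpha)$, $w=(1,\beta)$, $z=(1,\gamma)$, the entry $(1,1,2,2)$ before antisymmetrization is $\beta\gamma^2-\beta^2\gamma$, whose antisymmetrization is a nonzero multiple of the Vandermonde determinant. Finally, $\Pi$ is the determinant with rows $(v_1^2,v_1v_2,v_2^2)$ and likewise for $w,z$. The Cauchy--Binet formula gives $\sum\Pi^2=6J\neq0$. Hence
\[
\Theta_{ijkl}\doteq R_{ik}R_{jl}+R_{il}R_{jk}.
\]

Now change the basis so that $Q=I$. The last formula remains valid, and a column of length two is a multiple of $R$. Attaching a column and a copy of $Q$ to each of the last two positions of $\Theta$ gives $\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$. This is $K$ with its positions reordered. Two copies of $Q$ joined by a column give $R$. An edge of $\CN$ is realized by a column, a copy of $Q$ and another column, since $R^2=-1$.
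\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $d\geq2$, and let $p\in\Sym^d\IC^m$ have algebraic coefficients.
\begin{enumerate}
\item If $\WRbar(p)\leq2$, then for arbitrary tableaux $T$ one can in polynomial time evaluate $f_T$ at any fixed algebraic point of $\GL_mp$, and decide whether $f_T$ vanishes on $\GL_mp$.
\item If $\WRbar(p)\geq3$, then tableaux are hard on the orbit of $p$. Two rows suffice if $d\geq4$, and three rows suffice if $d\leq3$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part is Lemma~\ref{lem:easy}. For $d\geq4$ the second part follows from Lemmas~\ref{lem:principle}, \ref{lem:network}, \ref{lem:generictwo} and \ref{lem:tworows}. For $d\leq3$, Lemma~\ref{lem:sylvester} shows that $p$ has at least three essential variables, and Theorem~\ref{thm:ssyt} applies.
\end{proof}

The numbers of rows are optimal. One-row tableaux give powers of $a_0$. For $d\leq3$, two-row tableaux only see a binary truncation, which has border Waring rank at most two.

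\section{Semistandard tableaux and binary forms}\label{sec:binary}
It remains to discuss semistandard tableaux on forms with two essential variables. Here a new tractable case appears.

\begin{theorem}\label{thm:null}
Let $p$ have two essential variables and be divisible by $\ell^k$, where $\ell$ is a linear form and $k>d/2$. Then for semistandard $T$ the value $f_T(q)$ can be computed in polynomial time at every fixed algebraic point $q\in\GL_mp$.
\end{theorem}
\begin{proof}
The hypothesis is invariant, so we take $q=p$. We may assume that $T$ has exactly two rows, since longer columns give zero. As $k<d$, we can put $\theta=d/(2(d-k))>1$. Let $s$ be the largest top entry of a column of length two. For $i\leq s$, let $\varphi(i)$ be the largest number that lies beneath one of $1,\ldots,i$.

If $i<s$, the numbers $1,\ldots,i$ occur only in columns of length two. They occupy at least $di/2$ such columns, and all entries of these columns are at most $\varphi(i)$. Expand $p$ in a basis $\ell,\ell'$ of its essential variables. In a nonzero summand of $f_T(p)$ each of these columns contains $\ell'$, while each number supplies $\ell'$ at most $d-k$ times. Hence $f_T(p)=0$ unless
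\[
\varphi(i)\geq\theta i\quad\text{for all }i<s.
\]
We test this condition and now assume that it holds.

For $2\leq j\leq\varphi(s)$ let $\pi(j)$ be the least $i$ with $\varphi(i)\geq j$. Then $\pi(j)\leq\min\{j-1,\lceil j/\theta\rceil\}$. Add the columns $(\pi(j),j)$ to those of length two in $T$. An old column with top entry less than $\pi(j)$ has bottom entry less than $j$. One with top entry greater than $\pi(j)$ has bottom entry at least $j$. Since $\pi$ is monotone, all these columns can be ordered into a semistandard two-row filling.

The graph of such a filling is planar \cite[Sec.~7]{BDI21}. Iterating $\pi$ leads from any vertex to 1 in $O(\log n)$ steps. A planar graph of radius $r$ has a tree decomposition of width $O(r)$, which can be found in polynomial time \cite{Epp00}. Our graph contains $G_T$, apart from isolated vertices. Finally, for fixed $p$ the algorithm of \cite[Thm.~7.2]{BDI21} evaluates $f_T(p)$ in time $2^{O(w)}n^{O(1)}$ from a polynomial size tree decomposition of $G_T$ of width $w$. Here $w=O(\log n)$.
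\end{proof}

Outside the null cone, semistandard tableaux can be hard on binary forms in every degree $d\geq4$.

\begin{theorem}\label{thm:rankthree}
For every $d\geq4$, computing $f_T(x^d+y^d+(-x-y)^d)$ is $\sharpP$-hard for rectangular semistandard tableaux $T$ with two rows.
\end{theorem}
\begin{proof}
Such $f_T$ change only by a power of the determinant under $\GL_2$. So we may take $p=\ell_1^d+\ell_2^d+\ell_3^d$, where the $\ell_i\in\mathbb R^2$ are unit vectors with sum zero. A number with $a$ boxes in row 2 and $d-a$ boxes in row 1 acts as the map
\[
C_a\colon V^{\otimes a}\to V^{\otimes(d-a)},\qquad
v_1\otimes\cdots\otimes v_a\mapsto\sum_i[v_1\ell_i]\cdots[v_a\ell_i]\;\ell_i^{\otimes(d-a)}.
\]
A \emph{layer} is a tensor product of such maps. Every composition of layers from $\IC$ to $\IC$ equals $f_T(p)$ for a rectangular semistandard $T$. To see this, number the factors layer by layer from left to right, and list the connecting strands as columns in the same order.

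Let $A=C_{d-1}C_1$. We have $\sum_i\ell_i\ell_i^t=\frac32I$, and $[\ell_i\ell_{i+1}]=\pm\sqrt3/2$ does not depend on $i$ modulo 3. It follows that $A$ is a nonzero multiple of $I$ for even $d$, and of $R$ for odd $d$. In both cases $A^2$ is a nonzero scalar, so a strand can idle for four layers.

The gate $M=C_{d-2}A^{\otimes(d-2)}C_2$ on two strands also takes four layers. It annihilates antisymmetric tensors. In the basis $\ell_i^{\otimes2}$ of $\Sym^2V$, it is a nonzero multiple of $B'B$. Here $B$ has diagonal entries 0 and all other entries 1. For even $d$ we have $B'=B$. For odd $d$, the matrix $B'$ has diagonal entries $2^{d-2}$ and all other entries $-1$.

Let $P_0$ be the orthogonal projection onto $\delta=\frac23\sum_i\ell_i^{\otimes2}$, and let $P_1$ be the one onto the traceless symmetric tensors. Put $M(x)=xP_0+P_1$. Then $M$ is a nonzero multiple of $M(\xi)$, where
\[
\xi=4\quad\text{for even }d,\qquad\xi=-\frac{2(2^{d-2}-2)}{2^{d-2}+1}\quad\text{for odd }d.
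\]
As $d\geq4$, we have $|\xi|>1$.

Consider a circuit with gates $M(x)$ and $M(y)$ on adjacent strands, which starts with a layer of maps $C_0$ and ends with a layer of maps $C_d$. Its value is a polynomial in $x,y$. Using powers of $M$, the oracle gives its values at the points $(\xi^i,\xi^j)$, so we can interpolate it. Setting $x=2$ and extracting the highest possible power of $y$, we can evaluate circuits with the gates $M(2)$ and $E=2P_0$.

The gate $E$ is a cap followed by a cup, where both are the tensor $\delta$. The gate $M(2)$ is the tensor $\frac12(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$. In the basis $v_\pm$ from Lemma~\ref{lem:network}, it is 1 if exactly two of its four positions have a plus sign, and 0 otherwise. Placing it at all vertices of a 4-regular graph therefore counts Eulerian orientations. This count is $\sharpP$-hard for planar 4-regular graphs \cite{GW20}.

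Cut a plane drawing of such a graph into horizontal slices, each containing one cup, one cap, or one vertex with two inputs and two outputs. Choose $k$ such that at most $2dk$ strands cross each cut. Pad each slice on the right with caps and cups, so that it has $2dk$ inputs and outputs. This adds a known number of closed loops, each of value 2. Every diagram without crossings and vertices is a product of polynomially many gates $E$, by the usual normal form in the Temperley--Lieb algebra \cite{Kau90}. So every padded slice is a circuit in $E$ and $M(2)$.

At the start we use $k$ groups of $d$ nested caps, and at the end $k$ groups of $d$ nested cups. Each group closes off $C_0\otimes C_0$ or $C_d\otimes C_d$ and contributes $\|p\|^2\neq0$. The value of the circuit is thus a known nonzero multiple of the number of Eulerian orientations.
\end{proof}

\begin{corollary}\label{cor:range}
Let $d,m\geq2$. If $m=2$ and $d\leq3$, then $f_T(q)$ can be computed in polynomial time at every fixed algebraic $q\in\Sym^d\IC^m$. In all other cases there is a rational point $q$ of Waring rank 3 at which computing $f_T(q)$ is $\sharpP$-hard for semistandard $T$. For $m\geq3$ we can choose $q$ such that deciding $f_T(q)=0$ is also $\CeqP$-complete for semistandard $T$ with three rows.
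\end{corollary}
\begin{proof}
The first claim follows from Lemmas~\ref{lem:sylvester} and \ref{lem:easy}. For $m\geq3$ apply Theorem~\ref{thm:ssyt} to $e_1^d+e_2^d+e_3^d$, whose orbit has a dense set of rational points. For $m=2$ and $d\geq4$ use Theorem~\ref{thm:rankthree}. Its point has three independent second partial derivatives, so it has Waring rank 3.
\end{proof}

Lemma~\ref{lem:easy} and Theorems~\ref{thm:ssyt} and \ref{thm:null} settle the semistandard problem on all orbits except those in the following question. Theorem~\ref{thm:rankthree} answers its $\sharpP$-hardness part for one orbit in each degree.

\begin{question}\label{q:binary}
Let $p$ be a binary form with $\WRbar(p)\geq3$ all of whose roots have multiplicity at most $d/2$. Are semistandard tableaux hard on the orbit of $p$?
\end{question}

\end{document}
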